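\documentclass{article}
\usepackage{amsmath,amsfonts}

\begin{document}

\title{On product eigenfunctions of Schr\"odinger operators, theta functions and WDVV equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small {\bf Abstract.}
It is proved that if the operator $L=-\Delta+\sum u_\alpha((\alpha,x))$ has an eigenfunction $\prod f_\alpha((\alpha,x))$ whose factors all have power singularities, then, up to an entire factor without zeros, this eigenfunction is a product of powers of linear functions, of sines, or of Weierstrass $\sigma$-functions with a common lattice. The irreducible set of vectors $\alpha$ and the functions $u_\alpha,f_\alpha$ are arbitrary. We determine which such products are eigenfunctions. In the elliptic case the extra factor is Gaussian, the vectors form a vector system, and they give a solution of the WDVV equations. A similar trichotomy is proved for the singularities of solutions of the WDVV equations which are sums of plane waves.}

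\section*{Introduction.}

Let ${\cal A}$ be a finite set of pairwise non-collinear unit vectors spanning the Euclidean space ${\bf R}^n$, $n\ge2$. We assume that it is irreducible, that is, not a union of two non-empty orthogonal subsets. A function of $(\alpha,x)$ with $\alpha\in{\cal A}$ will be called a {\it plane wave}. Consider the operator
\begin{equation}\label{L}
L=-\Delta+\sum_{\alpha\in{\cal A}}u_\alpha((\alpha,x)).
\end{equation}
We call the function
\begin{equation}\label{psi}
\psi=\prod_{\alpha\in{\cal A}}f_\alpha((\alpha,x))
\end{equation}
a {\it product solution} if $L\psi=\lambda\psi$ for some operator (\ref{L}) and some $\lambda$. The problem is to describe these solutions when neither the vectors nor the functions are prescribed.

For identical particles on a line this is the problem of Sutherland \cite{S} and Calogero \cite{C}. Its general solution is a power of the $\sigma$-function times a Gaussian. Buchstaber and Perelomov \cite{BP} allowed three different functions in the three-body case, and external fields were treated in \cite{IM,KW}.

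For other sets ${\cal A}$ the results known to us fix the functions in advance. Olshanetsky and Perelomov \cite{OP} considered root systems. Veselov \cite{V} considered powers of sines for an arbitrary set of vectors. He reduced the problem to a relation called the Main Identity and showed that it leads to a solution of the generalised WDVV equations. This was developed further in \cite{F,AF}. He also noticed that his examples are vector systems in the sense of Borcherds \cite{B} and asked about their role in that theory.

The aim of this paper is to treat arbitrary vectors and arbitrary functions together. Put $\varphi_\alpha=f_\alpha'/f_\alpha$. We call a product solution {\it singular} if every $\varphi_\alpha$ is meromorphic in ${\bf C}$, has at least one pole, and has only simple poles. Meromorphy is almost automatic (Lemma 1). Given it, the other two conditions hold whenever every $u_\alpha$ has poles and they are of order at most two, as for the operators of Calogero-Moser-Sutherland type.

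Let $\Lambda\subset{\bf C}$ be a discrete subgroup. Put $s(z)=z$, $\sin(\pi z/\omega)$ or $\sigma(z)$ according as $\Lambda$ is $0$, ${\bf Z}\omega$ or of rank two. These are the rational, trigonometric and elliptic cases. A {\it configuration} is a finite collection of non-zero real vectors $\beta$, each proportional to a vector of ${\cal A}$, with shifts $z_\beta\in{\bf C}$ and multiplicities $m_\beta\in{\bf C}$. Repetitions are allowed. It defines the function
\begin{equation}\label{psi0}
\psi_0=\prod_\beta s\big((\beta,x)-z_\beta\big)^{m_\beta}.
\end{equation}
The multiplicity $m_H$ of a hyperplane $H\subset{\bf C}^n$ is the sum of $m_\beta$ over the factors vanishing on $H$, and $H$ is {\it singular} if $m_H\ne0$. We require every $\alpha\in{\cal A}$ to be normal to some singular hyperplane.

A configuration is {\it balanced} if, for every singular $H$ and every affine subspace $X\subset H$ of codimension two in ${\bf C}^n$,
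\begin{equation}\label{bal}
\sum_{K\supset X,\ K\ne H}m_K\cot\theta_{HK}=0.
\end{equation}
Here $\theta_{HK}$ are the oriented angles between the real normals, which lie in one plane. For a product of sines without shifts, (\ref{bal}) is a local form of the Main Identity (our $m_\beta$ is $-m_\beta$ in \cite{V}). The main result is the following

\smallskip
{\bf Theorem 1.} {\it (i) Every singular product solution has the form $\psi=e^{E}\psi_0$, where $E$ is entire and $\psi_0$ is the function (\ref{psi0}) of a balanced configuration.

(ii) For every balanced configuration, $\psi_0$ is a singular product solution.

(iii) In the elliptic case $e^E\psi_0$ with entire $E$ is a product solution if and only if $E=\kappa(x,x)+(l,x)+{\rm const}$, where $\kappa\in{\bf C}$, $l\in{\bf C}^n$. In the trigonometric case the same is true for polynomial $E$.}
\smallskip

Thus periodicity follows from the existence of a single product eigenfunction, with no assumption of symmetry or integrability. We deduce this from a statement about the general equation
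\begin{equation}\label{E}
\sum_{\alpha\ne\beta}c_{\alpha\beta}\,\varphi_\alpha(\alpha(x))\,\varphi_\beta(\beta(x))=\sum_\alpha g_\alpha(\alpha(x)).
\end{equation}
Here $\alpha,\beta$ run over a finite set of at least two pairwise non-proportional complex linear forms, and $c_{\alpha\beta}=c_{\beta\alpha}$ are arbitrary constants. We call $\alpha\ne\beta$ {\it neighbours} if $c_{\alpha\beta}\ne0$.

The {\it polar part} of a meromorphic function assigns to each $a\in{\bf C}$ the sequence of its Laurent coefficients of negative index at $a$. A vector-valued function on ${\bf C}$ is {\it elementary of rank $r$} if it vanishes outside one coset of a discrete subgroup of rank $r$ and is polynomial in the integer coordinates on this coset.

\smallskip
{\bf Theorem 2.} {\it Let $\varphi_\alpha,g_\alpha$ be meromorphic in ${\bf C}$ and satisfy (\ref{E}). Suppose that the graph of neighbours is connected and that every $\varphi_\alpha$ has a pole. Then either all $\varphi_\alpha$ have finitely many poles, or there is $r\in\{1,2\}$ such that the polar part of every $\varphi_\alpha$ is a finite sum of elementary functions of rank $r$.}
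\smallskip

Theorem 2 applies also to the WDVV equations. In the section on applications we use it for this purpose, extend the theorem of \cite{V}, and explain the appearance of Borcherds' vector systems.

\section*{Functional equation and its poles.}

The equation $L\psi=\lambda\psi$ for (\ref{psi}) is (\ref{E}) with $c_{\alpha\beta}=(\alpha,\beta)$ and $g_\alpha=u_\alpha-\varphi_\alpha'-\varphi_\alpha^2$, after $\lambda$ is absorbed into one of the $u_\alpha$.

Returning to the general equation (\ref{E}), fix $\alpha$ and put
$$A_\alpha(x)=\sum_{\beta\ne\alpha}c_{\alpha\beta}\varphi_\beta(\beta(x)).$$
Then (\ref{E}) reads $2\varphi_\alpha A_\alpha-g_\alpha=B_\alpha$, where $B_\alpha$ involves only $\varphi_\beta,g_\beta$ with $\beta\ne\alpha$. For every vector $v$ with $\alpha(v)=0$ we get
\begin{equation}\label{dv}
2\varphi_\alpha\,\partial_vA_\alpha=\partial_vB_\alpha.
\end{equation}
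We will also use a simple fact. If a sum of $M$ functions of pairwise non-proportional linear forms is constant, then each of them is a polynomial of degree at most $M$. To see this, differentiate along the kernels of the other forms.

\smallskip
{\bf Lemma 1.} {\it Let (\ref{psi}) be a product solution near a point, with $\varphi_\alpha,u_\alpha$ analytic there. If none of the $\varphi_\alpha$ is a polynomial, then all $\varphi_\alpha,u_\alpha$ extend meromorphically to ${\bf C}$.}
\smallskip

Take the point as the origin. By the fact above, $A_\alpha$ is not a function of $(\alpha,x)$ alone, so $\partial_vA_\alpha\not\equiv0$ for some $v\perp\alpha$. Let $\rho=\max_{\alpha\ne\beta}|(\alpha,\beta)|<1$, and suppose that all $\varphi_\beta,g_\beta$ are meromorphic for $|z|<R$. Then $A_\alpha,B_\alpha$ are meromorphic in the convex domain $|(\beta,x)|<R$, $\beta\ne\alpha$. This domain contains $z\alpha+x'$ for $|z|<R/\sqrt\rho$ and small $x'\perp\alpha$. For generic such $x'$, formula (\ref{dv}) continues $\varphi_\alpha$, and then $g_\alpha=2\varphi_\alpha A_\alpha-B_\alpha$, to $|z|<R/\sqrt\rho$. Iteration proves the Lemma.

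\smallskip
Until the end of the next section we work under the assumptions of Theorem 2. Let $P_\alpha$ be the set of poles of $\varphi_\alpha$. Let $\Pi$ be the plane spanned by $\alpha$ and a neighbour, and let $\beta_1,\dots,\beta_N$ be all the neighbours of $\alpha$ in $\Pi$. Complete $\alpha$ to a basis $\alpha,y$ of $\Pi$ and write
$$\beta_k=b_k(y+t_k\alpha),\qquad b_k\ne0.$$
The numbers $t_k$ are distinct. Let $\mu_k\ne0$ be the polar part of $c_{\alpha\beta_k}\varphi_{\beta_k}(b_ky)$. Put $T^\omega f(y)=f(y+\omega)$ and $D_\omega=T^\omega-1$.

\smallskip
{\bf Lemma 2.} {\it If $a\in P_\alpha$, then $A_\alpha$ is constant on the hyperplane $\alpha(x)=a$, and}
\begin{equation}\label{R}
\sum_{k=1}^NT^{at_k}\mu_k=0.
\end{equation}

Indeed, $A_\alpha$ and $B_\alpha$ are regular at a generic point of this hyperplane, while $\varphi_\alpha$ is not. By (\ref{dv}) all the derivatives $\partial_vA_\alpha$ vanish on it. The terms of $A_\alpha$ coming from different planes $\Pi$ have non-parallel polar sets in the hyperplane. So the poles cancel for each $\Pi$ separately, which is (\ref{R}).

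\smallskip
In particular, if $\beta$ is a neighbour of $\alpha$, $a\in P_\alpha$ and $b\in P_\beta$, then $\alpha$ has a neighbour $\gamma$ such that
\begin{equation}\label{third}
\gamma=\rho\alpha+\rho'\beta,\qquad \rho\rho'\ne0,\qquad \rho a+\rho'b\in P_\gamma.
\end{equation}

{\bf Lemma 3.} {\it Either all $P_\alpha$ are finite or all are infinite. The number of points of $P_\alpha$ in a disc of radius one is bounded.}
\smallskip

Let $P_\alpha$ be infinite and take distinct $a_1,\dots,a_N\in P_\alpha$. By (\ref{R}) and Cramer's rule, the operator ${\cal D}=\det(T^{a_it_k})$ annihilates every $\mu_k$. This operator is not zero. Indeed, as $\xi\to0$, the leading term of $\det(e^{\xi a_it_k})$ is a non-zero multiple of $\xi^{N(N-1)/2}\prod_{i<j}(a_i-a_j)(t_i-t_j)$.

The group algebra of ${\bf C}$ has no zero divisors, so $\mu_k$ cannot have finite support. Hence all $P_{\beta_k}$ are infinite, and the first claim follows by connectedness.

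Write ${\cal D}=\sum c_jT^{e_j}$ with distinct $e_j$ and non-zero $c_j$. Then $|e_j-e_1|\le C\,{\rm diam}\{a_i\}$, where $C=2\sum|t_k|$. Fix $b$ in the support of $\mu_1$, and let $\delta>0$ be its distance from the rest of the support. The equality $({\cal D}\mu_1)(b-e_1)=0$ shows that $b+e_j-e_1$ is in the support for some $j\ne1$. So any $N$ points of $P_\alpha$ have diameter at least $\delta/C$. This proves the Lemma.

\smallskip
Suppose from now on that all $P_\alpha$ are infinite. Put $r=1$ if each of them lies on finitely many real lines, and $r=2$ otherwise. By Lemma 3, each $P_\alpha$ has $O(R^r)$ points in the disc $|z|\le R$.

A {\it cube} with edges $d_1,\dots,d_p\ne0$ is a set of the form $\{a+\sum\varepsilon_id_i:\ \varepsilon_i=0,1\}$.

\smallskip
{\bf Lemma 4.} {\it Fix $k$. If $P_\alpha$ contains a cube with edges $d_l$, $1\le l\le N$, $l\ne k$, then}
\begin{equation}\label{ann}
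\prod_{l\ne k}D_{d_l(t_k-t_l)}\,\mu_k=0.
\end{equation}

Apply $\prod_{l\ne k}(-T^{d_lt_l})^{1-\varepsilon_l}$ to the relation (\ref{R}) for the vertex $a+\sum\varepsilon_ld_l$, and sum over the vertices. We obtain
$$\sum_jT^{at_j}\prod_{l\ne k}\big(T^{d_lt_j}-T^{d_lt_l}\big)\mu_j=0.$$
Only the term $j=k$ survives, and this gives (\ref{ann}).

\smallskip
Call a set {\it rich} if it contains cubes with any number of edges. For $r=2$ we require in addition that the edges can be chosen to avoid any given finite set of real directions.

\smallskip
{\bf Lemma 5.} {\it At least one of the sets $P_\alpha$ is rich.}
\smallskip

We use the product Ramsey theorem \cite[Section 5.1]{GRS}. For given $p$, $K$ and number of colours, every colouring of a product of $p$ sufficiently large finite sets contains a monochromatic product of $K$-element subsets.

For $r=1$ call every $\alpha$ {\it good}, and call any set of $K$ points a {\it $K$-set}. For $r=2$ call $\alpha$ good if $P_\alpha$ does not lie on finitely many real lines. In this case a $K$-set is a set of $K$ points such that the segments joining them are pairwise non-parallel.

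If $\alpha$ is good, then $P_\alpha$ contains $K$-sets for all $K$, as one sees by choosing the points one at a time. If $\alpha$ is not good, then $P_\alpha$ contains no large $K$-sets, since a line meets a $K$-set in at most two points. Every good $\alpha$ has a good neighbour: by (\ref{third}) with $b$ fixed, $P_\alpha$ is covered by finitely many affine images of the sets $P_\gamma$.

We claim that for all $p,K$ there is a good $\alpha$ such that $P_\alpha$ contains a sum $X_1+\dots+X_p$ of $K$-sets. This is clear for $p=1$. Suppose it holds for $p$, and take the $X_i$ very large. Choose a good neighbour $\beta$ of $\alpha$ and an equally large such set $X_{p+1}\subset P_\beta$. Colour $(x_1,\dots,x_{p+1})$ by a form $\gamma$ given by (\ref{third}) for $a=x_1+\dots+x_p$, $b=x_{p+1}$. The Ramsey theorem gives $K$-sets $X_i'\subset X_i$ and one $\gamma$ with
$$\rho X_1'+\dots+\rho X_p'+\rho'X_{p+1}'\subset P_\gamma.$$
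For large $K$ this $\gamma$ is good, and the claim follows by induction.

There are finitely many forms, so one $\alpha$ serves for arbitrarily large $p=K$. Taking as $d_i$ a suitable difference of two points of $X_i$, we see that $P_\alpha$ is rich.

\section*{Difference equations and proof of Theorem 2.}

We now solve the equations (\ref{ann}). The passage from a product of difference operators to a sum of periodic functions is familiar from the work of Kari and Szabados \cite{KS} on integer-valued functions on ${\bf Z}^d$. We need a version with complex values in which the summands have discrete supports.

For a discrete subgroup $\Lambda$ of rank $r$, let ${\cal Q}(\Lambda)$ be the span of the elementary functions whose subgroups are commensurable with $\Lambda$. Let ${\cal Q}_r$ be the sum of these spaces. They are invariant under translations and have the following properties.

(a) The sum ${\cal Q}_r=\bigoplus{\cal Q}(\Lambda)$ over the commensurability classes is direct. A non-zero element of ${\cal Q}_r$ is non-zero on a subset of density one in some coset of rank $r$. This holds because cosets of incommensurable subgroups meet in a set of smaller rank.

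(b) If $0\ne\omega\in{\bf Q}\Lambda$, then $D_\omega$ is surjective on ${\cal Q}(\Lambda)$, and each element is annihilated by a power of some $D_{M\omega}$. Indeed, $D_{M\omega}$ is divisible by $D_\omega$, and it is surjective and locally nilpotent on the polynomials on a coset which it preserves.

(c) If $\omega\notin{\bf Q}\Lambda$, then $D_\omega$ is injective on ${\cal Q}(\Lambda)$, since each element is supported on finitely many cosets.

We say that $\mu$ has {\it growth $r$} if its support has $O(R^r)$ points in the disc $|z|\le R$.

\smallskip
{\bf Lemma 6.} {\it Let $\mu$ have growth $r$, let $\omega\ne0$, and let $D_\omega\mu\in{\cal Q}_r$. Then each component $\varepsilon\in{\cal Q}(\Lambda)$ of $D_\omega\mu$ belongs to $D_\omega{\cal Q}(\Lambda)$.}
\smallskip

By (b) we may assume that $\omega\notin{\bf Q}\Lambda$. Pass to a subgroup of finite index so that $\varepsilon$ is polynomial on each coset of $\Lambda$. Translating the part of $\varepsilon$ on one coset by a multiple of $\omega$ changes $\varepsilon$ by an element of $D_\omega{\cal Q}(\Lambda)$. So, after subtracting from $\mu$ an element of ${\cal Q}(\Lambda)$, we may assume that the cosets carrying $\varepsilon$ are distinct modulo $\Lambda+{\bf Z}\omega$. We show that then $\varepsilon=0$.

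Otherwise take a coset $Z$ on which $\varepsilon\ne0$, and fix an integer $K$. For $z$ in a subset of $Z$ of density one we have
$$D_\omega\mu(z)\ne0,\qquad D_\omega\mu(z+j\omega)=0\quad\mbox{for }0<|j|\le K.$$
Thus $\mu$ takes two different constant values on the sets $\{z+j\omega:\,-K\le j\le0\}$ and $\{z+j\omega:\,1\le j\le K+1\}$. So it is non-zero on one of them. For different $z$ these sets are disjoint, because $\Lambda\cap{\bf Z}\omega=0$. Hence for large $R$ the support of $\mu$ has at least $cKR^r$ points in the disc of radius $R$, with $c>0$ independent of $K$. For large $K$ this contradicts the growth assumption.

\smallskip
{\bf Lemma 7.} {\it If $\mu$ has growth $1$ and is annihilated by a product $\prod D_{\omega_i}$, then $\mu\in{\cal Q}_1$. If $\mu$ has growth $2$ and is annihilated by two products $\prod D_{\omega_i}$, $\prod D_{\omega_j'}$ with all $\omega_i/\omega_j'\notin{\bf R}$, then $\mu\in{\cal Q}_2$. Here all the periods are non-zero.}
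\smallskip

We use induction on the total number of factors. If a product is empty, then $\mu=0$.

In the first case $D_{\omega_1}\mu\in{\cal Q}_1$ by induction. By Lemma 6, $\mu$ differs from an $\omega_1$-periodic function by an element of ${\cal Q}_1$. A periodic function of growth $1$ is supported on finitely many cosets, so $\mu\in{\cal Q}_1$.

In the second case put $\omega=\omega_1$, $\omega'=\omega_1'$. By induction $D_\omega\mu$ and $D_{\omega'}\mu$ lie in ${\cal Q}_2$. Subtracting an element of ${\cal Q}_2$ given by Lemma 6, we may assume that $D_\omega\mu=0$, while still $D_{\omega'}\mu\in{\cal Q}_2$. By (a) and (c), all non-zero components of $D_{\omega'}\mu$ have $\omega\in{\bf Q}\Lambda$. By Lemma 6 and (b),
$$D_{\omega'}\mu=D_{\omega'}\nu,\qquad \nu\in{\cal Q}_2,\qquad D_{M\omega}^p\nu=0$$
for some $M,p\ge1$. So $\mu-\nu$ is annihilated by $D_{\omega'}$ and $D_{M\omega}^p$, and is polynomial on every coset of ${\bf Z}M\omega+{\bf Z}\omega'$. Since it has growth $2$, only finitely many of these polynomials are non-zero. The Lemma is proved.

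\smallskip
Theorem 2 now follows. Let $P_\alpha$ be rich and let $\beta$ be a neighbour of $\alpha$. Apply Lemma 4 to one cube if $r=1$. If $r=2$, apply it to two cubes, choosing the second so that its periods in (\ref{ann}) are not parallel to those of the first. By Lemma 7 the polar part of $\varphi_\beta$ lies in ${\cal Q}_r$.

By (a), $P_\beta$ then contains a translate of every finite subset of some discrete subgroup of rank $r$. So $P_\beta$ is rich as well. Starting from Lemma 5 and using connectedness, we reach all the forms.

\section*{Main Identity and proof of Theorem 1.}

Let $\psi$ be a singular product solution. By Lemma 1 and the irreducibility of ${\cal A}$, Theorem 2 applies. Assign to the hyperplane $H=\{(\alpha,x)=a\}$ the multiplicity $m_H={\rm Res}_a\varphi_\alpha$. Take $y=(v,x)$, where $v\in\Pi$ is a unit vector orthogonal to $\alpha$. Then (\ref{R}) is exactly the condition (\ref{bal}).

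If there are finitely many poles, this proves (i) with $\Lambda=0$. Otherwise we must compare the periods in different directions and show that the residues are constant on the cosets.

\smallskip
{\bf Lemma 8.} {\it Let $\theta_1,\dots,\theta_N$ be distinct modulo $\pi$, $N\ge3$, and put $w_k=e^{2i\theta_k}$. Let $C_{jk}=\cot(\theta_j-\theta_k)$ for $j\ne k$, and $C_{jj}=0$. If both vectors $(b_k)$ and $(w_kb_k)$ are in the kernel of $C$, then all $b_k=0$.}
\smallskip

Put $S=\sum b_k$ and $S'=\sum w_kb_k$. Since $C_{jk}(w_j-w_k)=i(w_j+w_k)$, the assumption gives $\sum_{k\ne j}(w_j+w_k)b_k=0$, that is,
\begin{equation}\label{SS}
2w_jb_j=Sw_j+S'.
\end{equation}
Substitute this into $\sum_{j,k}C_{jk}w_kb_k=0$. As $C$ is skew-symmetric, we get $(N-1)S\sum w_k=0$. Summing (\ref{SS}) over $j$ now gives $(N-2)S'=0$. So $2b_j=S$ for all $j$, whence $(N-2)S=0$ and $b_j=0$.

\smallskip
{\bf Lemma 9.} {\it In the cases $r=1,2$ the multiplicities $m_H$ are those of a configuration with $\Lambda$ of rank $r$.}
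\smallskip

Write the residues of each $\varphi_\alpha$ as a sum of non-zero elementary functions. Passing to subgroups and collecting terms, we can arrange that any two of their cosets are disjoint or have incommensurable subgroups. Each term is a {\it family} $(\alpha,Z,m)$, where $Z$ is a coset and $m$ is a polynomial on it.

Take two families $(\alpha_j,Z_j,m_j)$, $j=1,2$, such that $\alpha_1,\alpha_2$ are neighbours. Let $\Lambda_j$ be their subgroups and $\Pi$ the real plane spanned by $\alpha_1,\alpha_2$. The set
$$X=\{x\in\Pi\otimes{\bf C}:\ (\alpha_1,x)\in Z_1,\ (\alpha_2,x)\in Z_2\}$$
is a coset of a free abelian group of rank $2r$. For any family $(\alpha,Z,m)$ with $\alpha\in\Pi$, the set of $x\in X$ with $(\alpha,x)\in Z$ is empty or a coset of a subgroup. Replace $X$ by a coset of a suitable subgroup of finite index. Then each of these sets is the whole of $X$, or is empty, or has smaller rank.

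Let $(\alpha_j,Z_j,m_j)$, $1\le j\le N$, be the families of the first kind. The set $(\alpha_j,X)$ is a coset of rank $r$ in $Z_j$, so the $\alpha_j$ are distinct. Outside finitely many cosets of smaller rank, no other family with normal in $\Pi$ passes through $x\in X$. Therefore (\ref{bal}) gives the polynomial identities
\begin{equation}\label{poly}
\sum_{k\ne j}\cot(\theta_j-\theta_k)\,m_k((\alpha_k,x))=0,\qquad x\in X,\quad 1\le j\le N,
\end{equation}
where $\theta_k$ is the polar angle of $\alpha_k$ in $\Pi$.

Since $(\alpha_1,\alpha_2)\ne0$, we must have $N\ge3$. Write $\alpha_3=\rho\alpha_1+\rho'\alpha_2$ with real non-zero $\rho,\rho'$. The inclusion $(\alpha_3,X)\subset Z_3$ shows that $\rho\Lambda_1$ and $\rho'\Lambda_2$ are commensurable. By irreducibility, the subgroups of all families are commensurable with real multiples of one subgroup $\Lambda$.

Now choose the first family so that $m_1$ has the largest degree $d$ among all families, and suppose that $d\ge1$. The identities (\ref{poly}) extend to the real affine span of $X$, which is parallel to ${\bf R}\Lambda\otimes\Pi$. Take their homogeneous parts of degree $d$ at $x=\tau(\cos\phi,\sin\phi)$, with generic $\tau\in{\bf R}\Lambda$. We get
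$$\sum_{k\ne j}\cot(\theta_j-\theta_k)\,a_k\cos^d(\theta_k-\phi)=0$$
for all real $\phi$, with constants $a_k$ and $a_1\ne0$. The coefficients of $e^{id\phi}$ and $e^{i(d-2)\phi}$ show that $b_k=a_ke^{-id\theta_k}$ satisfies the assumptions of Lemma 8. This is a contradiction, so all $m$ are constants.

Finally, each $Z$ splits into finitely many cosets of a real multiple of $\Lambda$. Absorbing this real factor into the vector gives the required configuration.

\smallskip
Let $\varphi^0_\alpha$ be the logarithmic derivative of the part of $\psi_0$ depending on $(\alpha,x)$. The differences $e_\alpha=\varphi_\alpha-\varphi_\alpha^0$ are entire, and (i) is proved.

For the converse put $\xi=s'/s$. In the elliptic case there are constants $p$ and $q\ne0$ such that
$$\hat\xi(z)=\xi(z)-pz-q\bar z$$
is $\Lambda$-periodic. In the other two cases put $\hat\xi=\xi$.

We use the following growth principle. Suppose that an entire function is $O(1+|x|^k)$ outside any fixed small neighbourhood of the zeros of the factors of (\ref{psi0}). Then it is a polynomial of degree at most $k$. Indeed, on complex lines of a fixed generic direction these zeros have uniformly bounded density. So every point is surrounded by a circle of radius at most one which avoids such a neighbourhood, and the maximum principle applies.

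For a plane $\Pi$ containing $\alpha$ put
$$A_\alpha^\Pi=\sum m_\beta(\alpha,\beta)\,\xi((\beta,x)-z_\beta),$$
where the sum is over the vectors $\beta\in\Pi$ of the configuration which are not proportional to $\alpha$. Define $\hat A_\alpha^\Pi$ in the same way with $\hat\xi$.

\smallskip
{\bf Lemma 10.} {\it For a balanced configuration, $\hat A_\alpha^\Pi=0$ on every singular hyperplane $H$ normal to $\alpha$. In the elliptic case, moreover,}
\begin{equation}\label{vee}
\sum_{\beta\in\Pi}m_\beta(\alpha,\beta)(\beta,v)=0\qquad\mbox{for }v\in\Pi,\ v\perp\alpha.
\end{equation}

On $H$ the function $A_\alpha^\Pi$ depends only on $y=(v,x)$, and it is entire by (\ref{bal}). In the rational case it tends to zero at infinity, so it vanishes. In the trigonometric case it is bounded, hence constant. Its limits as ${\rm Im}(y/\omega)\to\pm\infty$ are opposite, so it vanishes again.

In the elliptic case it is affine in $y$ by the growth principle. Then $\hat A_\alpha^\Pi$ is affine in $y,\bar y$ and bounded away from the poles of its terms, hence constant. The vanishing of its coefficient of $\bar y$ is (\ref{vee}). The constant equals the mean value over the $y$-plane. This is zero, because $\hat\xi$ is odd, doubly periodic and locally integrable.

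\smallskip
To prove (ii) it suffices to show that each sum
$$S_\Pi=\sum_{\alpha\ne\alpha',\ \alpha,\alpha'\in{\cal A}\cap\Pi}(\alpha,\alpha')\,\varphi_\alpha^0\,\varphi_{\alpha'}^0$$
is a sum of plane waves. It has at most a simple pole along $H=\{(\alpha,x)=a\}$, with residue $2m_HA_\alpha^\Pi|_H$. In the rational and trigonometric cases this residue is zero by Lemma 10. So $S_\Pi$ is constant by the growth principle. For sines without shifts this is the Main Identity of \cite{V}.

In the elliptic case Lemma 10 shows that the residue equals
$$m_H\big(\lambda_\alpha(pa+q\bar a)+\lambda'_\alpha\big),$$
with $\lambda_\alpha,\lambda_\alpha'$ independent of $a$. The function $\xi^2-\wp$ has only simple poles, with residue $2(p\omega+q\bar\omega)$ at $\omega\in\Lambda$. Hence we can remove all the poles of $S_\Pi$ by subtracting a linear combination of the plane waves
$$\xi((\beta,x)-z_\beta),\qquad(\xi^2-\wp)((\beta,x)-z_\beta),\qquad\beta\in\Pi.$$
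By the growth principle the remainder is a polynomial of degree at most two on $\Pi$. If $\Pi$ contains two neighbours, then by (\ref{bal}) it contains at least three vectors of ${\cal A}$, and such a polynomial is a sum of plane waves. Otherwise $S_\Pi=0$. This proves (ii).

It remains to prove (iii). Let $e^E\psi_0$ be a product solution. By Lemma 2, applied to it and to $\psi_0$, the function
$$\partial_\alpha E=e_\alpha((\alpha,x))+\sum_{\beta\in{\cal A},\ \beta\ne\alpha}(\alpha,\beta)\,e_\beta((\beta,x))$$
is constant on every singular hyperplane normal to $\alpha$.

In the elliptic case this forces $E$ to be a polynomial. Indeed, on such a hyperplane the contribution of each plane $\Pi$ is a polynomial of bounded degree, by the fact stated after (\ref{dv}). So sufficiently high derivatives of the functions $(\alpha,\beta_k)e_{\beta_k}(b_ky)$ satisfy (\ref{R}), and therefore (\ref{ann}). The $t_k$ are real, and we may take all the edges of the cube equal to any non-zero element of a lattice. Hence these derivatives are annihilated by two products of operators $D_\omega$ with periods on two different real lines. An entire function $e$ with this property is a polynomial. For, by induction on the number of factors, $D_\omega e$ and $D_{\omega'}e$ are polynomials, so some derivative of $e$ is doubly periodic.

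Let now $E$ be a polynomial and $\Lambda\ne0$. For $v\perp\alpha$ the polynomial $\partial_v\partial_\alpha E$ vanishes on infinitely many parallel hyperplanes, so it is zero. Thus every $\alpha$ is an eigenvector of the Hessian of $E$ at every point. By irreducibility the Hessian is scalar, and since $n\ge2$ it is constant. So $E$ has the stated form.

Conversely, the span of the operators $\alpha\otimes\alpha$ is closed under anticommutators, because the plane of two neighbours contains a third vector of ${\cal A}$. It therefore contains all positive powers of the invertible operator $\sum\alpha\otimes\alpha$, and hence the identity. So $(x,x)$ and $(l,x)$ are sums of plane waves. The factor $e^{\kappa(x,x)+(l,x)}$ adds to $\Delta\psi/\psi$ the expression
$$2\sum_\alpha\big(2\kappa(\alpha,x)+(l,\alpha)\big)\varphi_\alpha^0+(2\kappa x+l,\,2\kappa x+l)+2n\kappa,$$
which is also such a sum. This completes the proof of Theorem 1.

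\section*{WDVV equations and Borcherds' vector systems.}

For a function $F$ let $F_i$ be the matrix $(\partial_i\partial_p\partial_qF)$. Solutions of the WDVV equations with rational, trigonometric and elliptic third derivatives are well known \cite{MMM,V,F,St}. Among sums of plane waves no other patterns of singularities occur.

\smallskip
{\bf Corollary 1.} {\it Let $F=F_0+\sum f_\alpha(\alpha(x))$, where $F_0$ is a cubic polynomial and the $\alpha$ are at least two pairwise non-proportional complex linear forms. Suppose that
$$F_i\eta^{-1}F_j=F_j\eta^{-1}F_i$$
for a constant non-degenerate symmetric matrix $\eta$, and that the forms cannot be split into two $\eta^{-1}$-orthogonal parts. If every $f_\alpha'''$ is meromorphic and has a pole, then the conclusion of Theorem 2 holds for the functions $f_\alpha'''$.}
\smallskip

Indeed, contract $i,j$ with vectors $a,b$ and the matrix indices with vectors $a',b'$. The terms containing $F_0$ are plane waves. We get (\ref{E}) for $\varphi_\alpha=f_\alpha'''$ with
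$$c_{\alpha\beta}=\tfrac12\,\eta^{-1}(\alpha,\beta)\cdot(\alpha\wedge\beta)(a,b)\cdot(\alpha\wedge\beta)(a',b').$$
For generic vectors this is non-zero exactly when $\eta^{-1}(\alpha,\beta)\ne0$.

\smallskip
Next we extend the theorem of \cite{V}. Take a singular product solution. In the elliptic case put $a_\alpha=\sum m_\beta(\beta,\beta)$, the sum being over the vectors $\beta$ proportional to $\alpha$. In the trigonometric case assume that all the hyperplanes $(\alpha,x)=0$ are singular, and let $a_\alpha$ be the coefficient of $z$ in the Laurent series of $\varphi_\alpha^0(z)$ at zero.

\smallskip
{\bf Corollary 2.} {\it We have $\sum a_\alpha(\alpha,x)^2=h(x,x)$ for some constant $h$. The matrices $F_i$ of the function
$$F=\sum_{\alpha\in{\cal A}}a_\alpha(\alpha,x)^2\log(\alpha,x)^2$$
commute. If $h\ne0$, then $F$ satisfies the generalised WDVV equations.}
\smallskip

For every $\alpha$, every plane $\Pi\ni\alpha$ and $v\in\Pi$ with $v\perp\alpha$ we have
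$$\sum_{\alpha'\in{\cal A}\cap\Pi}a_{\alpha'}(\alpha,\alpha')(\alpha',v)=0.$$
In the elliptic case this is (\ref{vee}). In the trigonometric case it is the coefficient of $y$ in the identity $A_\alpha^\Pi=0$ on $(\alpha,x)=0$.

The rest is the argument of \cite{V}. Every $\alpha$ is an eigenvector of $\sum a_\alpha\alpha\otimes\alpha$, so this operator is a scalar $h$. The contribution of $\Pi$ to $[F_i,F_j]$ is homogeneous of degree $-2$ and its residues vanish, so it is zero. Finally, $\sum x^iF_i=4hI$, so for $h\ne0$ commutativity is equivalent to the generalised WDVV equations (see \cite{V}).

\smallskip
In the elliptic case we thus have
\begin{equation}\label{vs}
\sum_\beta m_\beta(\beta,x)^2=h(x,x).
\end{equation}
Apart from the integrality and positivity requirements, this is Borcherds' definition of a vector system \cite{B}. To such a system he attaches a Jacobi form, which is a product of theta functions and a power of the Dedekind function. The next result characterises the Main Identity in terms of these products.

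Let $\theta(z|\tau)$ be the odd Jacobi theta function with zeros at ${\bf Z}+{\bf Z}\tau$, so that $\theta''=4\pi i\,\partial_\tau\theta$. Take pairwise non-collinear vectors $\beta$, one for each $\alpha\in{\cal A}$, with multiplicities $m_\beta\ne0$. Put
$$\Theta=\prod_\beta\theta((\beta,x)|\tau)^{m_\beta}.$$

{\bf Corollary 3.} {\it The following are equivalent.

(a) The Main Identity holds, that is, $\prod\sin^{m_\beta}\pi(\beta,x)$ is an eigenfunction of $-\Delta+\sum\pi^2m_\beta(m_\beta-1)(\beta,\beta)\sin^{-2}\pi(\beta,x)$.

(b) $\Theta$ is a product solution for one value of $\tau$.

(c) $\Theta$ is a product solution for all $\tau$, relation (\ref{vs}) holds, and for some function $C(\tau)$}
\begin{equation}\label{heat}
\Delta\Theta-4\pi ih\,\partial_\tau\Theta=\Big(\sum_\beta m_\beta(m_\beta-1)(\beta,\beta)\,\wp((\beta,x))+C(\tau)\Big)\Theta.
\end{equation}

By Lemma 2 and the proof of Theorem 1(ii), condition (a) means that the trigonometric configuration is balanced. If (b) holds, the elliptic configuration is balanced. Its conditions (\ref{bal}) at real points are those of the trigonometric one, so (a) follows. Clearly (c) implies (b).

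Assume (a). We first recall the argument which gives the series conditions of \cite{F}. Fix $\beta$ and a plane $\Pi\ni\beta$. After changing signs, write the other vectors of $\Pi$ as $\gamma=\kappa_\gamma\beta+b_\gamma v$ with $v\perp\beta$ a unit vector and $b_\gamma>0$. By Lemma 10,
$$\sum_\gamma m_\gamma(\beta,\gamma)\cot\pi(\kappa_\gamma k+b_\gamma y)=0\qquad\mbox{for all }k\in{\bf Z}.$$
Expand in exponentials for ${\rm Im}\,y>0$. The lowest non-constant term gives $\sum m_\gamma(\beta,\gamma)e^{2\pi i\kappa_\gamma k}=0$ for all $k$, where the sum is over the vectors with the least $b_\gamma$. So among these vectors $\sum m_\gamma(\beta,\gamma)$ vanishes on every class modulo ${\bf Z}\beta$. Such classes contribute zero to the identity. Removing them and repeating, we get the same conclusion for all classes.

On a hyperplane $(\beta,x)\in{\bf Z}+{\bf Z}\tau$ the members of one class have the same singular points and the same $b_\gamma$. Hence the elliptic configuration is balanced for every $\tau$, and (\ref{vs}) holds. Then $\Theta$ differs from $\psi_0$ by a factor ${\rm const}\cdot e^{\kappa(x,x)}$, so it is a product solution.

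To prove (\ref{heat}), put $\chi=\theta'/\theta$ and write $\chi_\beta=\chi((\beta,x))$. We must show that
$$\Big(\sum m_\beta\chi_\beta\beta\Big)^2-h\sum m_\beta\chi_\beta^2+\sum m_\beta\big((\beta,\beta)-h\big)\chi_\beta'-\sum m_\beta(m_\beta-1)(\beta,\beta)\wp_\beta$$
is constant in $x$. By (\ref{vs}), the sum of the first two terms does not change when every $\chi_\beta$ is replaced by $\chi_\beta+(\beta,w)$, for any vector $w$. So in these terms we may replace $\chi$ by $\hat\xi=\chi+2\pi i\,{\rm Im}\,z/{\rm Im}\,\tau$. The expression is therefore bounded away from the singular hyperplanes.

Near a generic point of such a hyperplane we have $\hat\xi(z)=1/z+O(|z|)$ in the local coordinate. The double poles cancel, and the cross terms are bounded by Lemma 10. So the expression is entire, and it is constant by the growth principle.

\smallskip
{\bf Remark.} For a root system with all $m_\beta=1$, equation (\ref{heat}) is the heat equation behind the Macdonald identities. For the deformed systems of types $A$ and $BC$, identities of this kind were found by Langmann and Takemura \cite{La,LT}.

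\section*{Concluding remarks.}

The vectors $\beta$ in Theorem 1 need not lie in a lattice. Let $p_1,\dots,p_4\in{\bf R}^2$ be the vertices and the orthocentre of a triangle without a right angle. The product $(p_i-p_j,p_i-p_k)$ with distinct $i,j,k$ depends only on $i$; denote it by $1/c_i$. For any $q_1,\dots,q_4\in{\bf C}$ consider
$$\psi_0=\prod_{i<j}\sigma\big((p_i-p_j,x)-q_i+q_j\big)^{c_ic_j}.$$
On a line of type $12$ the lines of types $13$ and $23$ cross at the same points, and their terms in (\ref{bal}) cancel. The same holds for types $14$ and $24$, and type $34$ is orthogonal to type $12$. So $\psi_0$ is a product solution. For a generic triangle its singular set is only quasi-periodic. This example is an isotropic reduction, in the sense of \cite{CFV}, of the four-body system with different masses.

The assumption that every $\varphi_\alpha$ has a pole cannot be dropped. Let $f(x_1)$ be a finite sum of exponentials with real exponents, and put
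$$W=\int\frac{dx_1}{f'(x_1)}+f(x_1)e^{x_2}.$$
Both $W$ and $\Delta W+(\nabla W,\nabla W)$ are finite sums of plane waves, so $e^W$ is a product solution. Its singularities come from the zeros of $f'$, which need not be periodic.

Two questions are not settled here. In the rational and trigonometric cases the factor $e^E$ can be non-Gaussian, as the external fields of \cite{IM} show, and we have not determined all such factors. Also, Theorem 1 reduces the functional equation to the conditions (\ref{bal}), but does not list the configurations satisfying them. By Corollary 2 this question is related to the classification of $\vee$-systems, on which see \cite{BPV}.

\end{document}
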